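\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\nn{\mathbb{N}}
\def\one{\mathbf{1}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\ch{\mathfrak{h}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\G{\Gamma}
\def\Gc{\check{\Gamma}}
\def\x{\langle x\rangle}
\def\coinf{C_0^\infty}
\def\st{\mathsf{s}}
\def\sE{\mathsf{E}}
\def\sa{\mathsf{a}}
\def\ess{\mathrm{ess}}
\def\pp{\mathrm{pp}}
\def\ext{\mathrm{ext}}
\def\HS{\mathrm{HS}}
\def\Tr{\operatorname{Tr}}
\def\Ran{\operatorname{Ran}}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}

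\begin{document}
\title{Spectral and scattering theory for $P(\varphi)_2$ models\\
with variable metric and short-range space cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the massive Hamiltonians
\[
H=\d\G(\omega)+\int_\rr g(x):\!P(x,\varphi(x))\!:\d x,\qquad
\omega=(Da(x)D+c(x))^{1/2},
\]
where $P(x,\lambda)=\sum_p a_p(x)\lambda^p$. G\'erard and Panati proved
asymptotic completeness for these models under two additional assumptions:
weighted bounds on the eigenfunctions and generalized eigenfunctions of
$\omega$, uniform up to the threshold, and $\x^s ga_p\in L^2$ for some $s>1$.

We remove the first assumption and lower the second to $s>1/2$. More
precisely, it suffices that the $ga_p$ lie in the Agmon--H\"ormander space.
The exponent is optimal: for $s=1/2$ the asymptotic fields need not exist.
The theorem also covers rough and periodic coefficients $a,c$. The HVZ theorem
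and the Mourre estimate are likewise freed from the eigenfunction bounds.
\end{abstract}

\section{Introduction}

\subsection{$P(\varphi)_2$ models with variable metric}

A space-cutoff $P(\varphi)_2$ Hamiltonian describes a scalar Bose field on the
line whose polynomial self-interaction is switched off at infinity by a
function $g$. Its scattering theory is formulated with the asymptotic fields,
studied by H{\o}egh-Krohn \cite{HK}. \emph{Asymptotic completeness} means that
these fields generate the whole Hilbert space from the bound states.

Derezi\'nski and G\'erard \cite{DG} proved asymptotic completeness for
$\omega=(D^2+m^2)^{1/2}$, $D=-\i\partial_x$. G\'erard and Panati developed an
abstract version of the method in \cite{GP2}. In \cite{GP1} they applied it to
$\omega=(Da(x)D+c(x))^{1/2}$, where
\begin{equation}\label{symb}
a,c>0,\qquad
|\partial^k(a-1)|+|\partial^k(c-m_\infty^2)|\le C_k\x^{-\mu-k},\quad k\in\nn,
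\end{equation}
for some $\mu,m_\infty>0$. Charged fields were treated in the same framework
in \cite{Ge}. A $C^*$-algebraic approach to the essential spectrum and the
Mourre estimate is due to Georgescu \cite{Geo}. To our knowledge
\cite[Thm.~4.5]{GP1} is the best completeness theorem available for the present
models, even when $a,c$ are constant.

That theorem has two hypotheses which are not needed to construct $H$.

The first consists of the conditions (BM1)--(BM3) of \cite{GP1}. They ask for a
weight $M(x)$ which dominates the eigenfunctions and generalized eigenfunctions
of $\omega$, uniformly up to the threshold $m_\infty$, and for decay of the
$ga_p$ against powers of $M$. They serve to adapt Rosen's higher order
estimates \cite{Ro}. For $\mu<2$ they are verified in \cite{GP1} only under
sign and non-resonance conditions. If $c>m_\infty^2$ near infinity, analyticity
of $c$ and compact support of $g$ are used as well.

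The second is that $\x^sga_p\in L^2$ for some $s>1$. For $g=\x^{-\nu}$ and
constant $a_p$ this means $\nu>3/2$, although $H$ is constructed in \cite{GP1}
for every $\nu>1$.

We prove asymptotic completeness for all coefficients (\ref{symb}), without
(BM1)--(BM3), as soon as the $ga_p$ belong to the space $\cB$ of Agmon and
H\"ormander \cite{AH}. This space is defined by the norm
\begin{equation}\label{besov}
\|u\|_\cB=\sum_{j\ge0}2^{j/2}\|u\|_{L^2(A_j)},
\end{equation}
where $A_0=\{|x|<1\}$ and $A_j=\{2^{j-1}\le|x|<2^j\}$ for $j\geq 1$. This
covers every $s>1/2$ and every $\nu>1$. We also show that no weaker bound on
the norms $\|ga_p\|_{L^2(A_j)}$ is sufficient. The case of integrable couplings
outside $\cB$ is left open, see Remark \ref{open}.

\subsection{Content of the paper}

Sect.~\ref{prep} fixes the notation and lists the standard facts that we use.
The model is defined in Sect.~\ref{model} and the results are stated in
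Sect.~\ref{results}.

In Sect.~\ref{hoe} we bound all powers of the number operator on states of
bounded energy. The proof is a bootstrap in $Q$-space and does not diagonalize
$\omega$. These bounds are weaker than Rosen's, but they suffice here because
we do not use the abstract theorem of \cite{GP2}.

In Sect.~\ref{inter} we show that the energy-decreasing part of
$:\!\varphi(x)^q\!:$ is square integrable in $x$. This is an analog, for a
dynamics without translation invariance, of an estimate of Buchholz \cite{Bu}.
It is what allows us to prove completeness down to $s>1/2$.

In Sect.~\ref{prop} we construct the asymptotic fields and show that, along the
orbit of an asymptotic vacuum, bosons with non-threshold energies stay
localized. We use the separation into incoming and outgoing parts introduced by
Enss \cite{En}.

Bosons with threshold energies may still drift to infinity. They are handled in
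Sect.~\ref{inv} by applying the Fock space partition of \cite{DG} to a time
average of the orbit. The part near the origin is then a mixture of bound
states, and the energy of the distant part takes countably many values. So the
spectral measure of an asymptotic vacuum is pure point. This argument replaces
the Mourre and minimal velocity estimates in the proof of completeness.

The theorems are proved in Sect.~\ref{proofs}. Appendix \ref{app} contains the
facts about the one-particle operator.

\section{Preparations}\label{prep}

\subsection{Fock spaces}

Let $\ch=L^2(\rr)$ and let $\cH=\G(\ch)$ be the bosonic Fock space, with vacuum
$\Omega$ and number operator $N$. Scalar products $(\cdot|\cdot)$ are
antilinear in the first argument. The operators $\G(q)$, $\d\G(q)$, $a^*(f)$,
$a(f)$ have their usual meaning, $a^\sharp$ stands for $a$ or $a^*$, and
\[
\phi(f)=2^{-1/2}(a^*(f)+a(f)),\qquad W(f)=\e^{\i\phi(f)}.
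\]
For $\psi\in\cD(N^{r/2})$ we define $\nabla^r\psi\in\ch^{\otimes r}\otimes\cH$
by
\[
\big((f_1\otimes\dots\otimes f_r|\otimes\one\big)\nabla^r\psi
=a(f_1)\cdots a(f_r)\psi .
\]
If $q\ge0$ and $q_i$ denotes $q$ acting on the $i$-th factor, then
\begin{equation}\label{grad}
\|q_i^{1/2}\nabla^r\psi\|^2\le(\psi|\d\G(q)N^{r-1}\psi).
\end{equation}
Since $\nabla\psi\in\ch\otimes\cH$, we have
\begin{equation}\label{weak}
a(f_k)\psi\to0\quad\text{if }\psi\in\cD(N^{1/2})\text{ and }f_k\to0
\text{ weakly}.
\end{equation}

\subsection{Wick polynomials}

For $w\in\otimes_{\rm s}^p\ch$ let $I_p(w)$ be the Wick polynomial, linear in
$w$, determined by
\[
I_p(f^{\otimes p})=\sum_{r=0}^p\binom pr a^*(f)^ra(\bar f)^{p-r}.
\]
Writing $(f|w$ for the contraction in one variable, one has (see
\cite[Sect.~3]{DG})
\begin{gather}
[a(f),I_p(w)]=pI_{p-1}\big((f|w\big),\qquad
[I_p(w),a^*(f)]=pI_{p-1}\big((\bar f|w\big),\label{wickcomm}\\
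\|(N+1)^kI_p(w)(N+1)^{-k-p}\|\le C_{k,p}\|w\|.\label{ntau}
\end{gather}
The last bound holds for any Wick monomial of degree $p$ with square integrable
kernel $w$.

\subsection{Hypercontractivity and Sobolev norms in $Q$-space}

We identify $\cH$ with $L^2(Q)$, the $Q$-space representation associated with
complex conjugation. Then $I_p(w)$ is multiplication by a function which
belongs to $L^q(Q)$ for all $q<\infty$.

By Nelson's theorem \cite[Thm.~2.6]{GP1}, if $r$ is a real selfadjoint
contraction on $\ch$, then $\G(r)$ is a contraction on each $L^q(Q)$. It is a
contraction from $L^p(Q)$ to $L^q(Q)$ if $\|r\|^2\le(p-1)/(q-1)$.

For $k\in\nn$ and $2\le q<\infty$ set
$\|F\|_{k,q}=\|(N+1)^{k/2}F\|_{L^q(Q)}$. We will use
\begin{align}
\|FG\|_{k,q}&\le C_{k,q}\|F\|_{k,2q}\|G\|_{k,2q},\label{meyer}\\
\|\e^{-s(N+1)}F\|_{k+1,q}&\le C_qs^{-1/2}\e^{-s/2}\|F\|_{k,q},\qquad s>0.
\label{analytic}
\end{align}
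The first is the product estimate given by Meyer's inequalities
\cite[Sect.~1.5]{Nu}. The second holds because the symmetric Markov semigroup
$\e^{-sN}$ is a bounded analytic semigroup on $L^q(Q)$ \cite[Chap.~III]{St}.

\section{The model}\label{model}

\subsection{Definition of the Hamiltonian}

Let $a,c$ be measurable functions, bounded above and below by positive
constants. Let $h=Da(x)D+c(x)$, with form domain $H^1(\rr)$, and set
\[
\omega=h^{1/2},\qquad m=\inf\sigma(\omega)>0,\qquad H_0=\d\G(\omega).
\]
The operator $\omega$ is real. By interpolation $\cD(\omega^s)=H^s(\rr)$ for
$0\le s\le1$.

For $p\ge1$ and $u\in L^2(\rr)$ define $T_pu\in\otimes^p_{\rm s}\ch$ by
\[
(f_1\otimes\dots\otimes f_p|T_pu)
=\int u(x)\prod_{i=1}^p\overline{\omega^{-1/2}f_i}(x)\,\d x .
\]
The map $T_p$ is bounded. For $\omega=\langle D\rangle$ this is
\cite[Lemma 6.1]{DG}, and the general case follows because
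$\omega^{-1/2}\langle D\rangle^{1/2}$ is bounded. With the normalization of
\cite{GP1}, $\int u(x):\!\varphi(x)^p\!:\d x=I_p(T_pu)$.

We write $v_p$ for the coupling functions $ga_p$, omit the constant term, and
set
\[
V=\sum_{p=1}^dI_p(w_p),\qquad w_p=T_pv_p .
\]
The following stability hypothesis is in force throughout the paper:
\[
(S)\qquad v_1,\dots,v_d\in L^2(\rr)\text{ are real, and }\e^{-tV}\in L^1(Q)
\text{ for all }t>0 .
\]
By Segal's theorem \cite[Thm.~2.3]{GP1}, $H_0+V$ is then essentially
selfadjoint on $\cD(H_0)\cap\cD(V)$ and its closure $H$ is bounded below.
Moreover $\e^{-tH}$ is the strong limit of $\e^{-t(H_0+V^{[l]})}$, where
$V^{[l]}=\one_{\{|V|\le l\}}V$.

\begin{remark}
It is shown in the proof of \cite[Thm.~3.1]{GP1} that (S) holds if $d=2n$,
$a_{2n}$ is a positive constant, and
\begin{equation}\label{gp}
0\le g\in L^1,\qquad ga_p\in L^2\ \ (p\le 2n),\qquad
g|a_p|^{2n/(2n-p)}\in L^1\ \ (p<2n).
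\end{equation}
The estimates on $V$ in that proof involve $\omega$ only through the norm of
$\omega^{-1/2}\langle D\rangle^{1/2}$, so they also apply to measurable $a,c$.
\end{remark}

We write $\cH_\Delta=\Ran\one_\Delta(H)$, $\cH_E=\cH_{]-\infty,E]}$, and
\[
\psi_t=\e^{-\i tH}\psi\quad(\psi\in\cH),\qquad
f_t=\e^{-\i t\omega}f\quad(f\in\ch).
\]

\subsection{Basic properties}

Let $\cD=\bigcap_k\cD\big((N+1)^k(H_0+1)\big)$. This space is contained in
$\cD(H_0)\cap\cD(V)$ and is preserved by $a^\sharp(f)$ for $f\in\cD(\omega)$.
For such $f$, (\ref{wickcomm}) gives on $\cD$
\begin{equation}\label{comm}
[H,a(f)]=-a(\omega f)-V'(f),\qquad [H,a^*(f)]=a^*(\omega f)+V'(\bar f),
\end{equation}
where
\begin{equation}\label{vprime}
V'(f)=\sum_{p\geq1}pI_{p-1}\big((f|w_p\big)
=(f|w_1)+\sum_{p\ge2}pI_{p-1}\Big(T_{p-1}\big(v_p\,\overline{\omega^{-1/2}f}\big)\Big).
\end{equation}
Define $\kappa\ge0$ on $\ch$ by $\|\kappa f\|^2=\sum_p\|(f|w_p\|^2$. The
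operator $\kappa$ is Hilbert--Schmidt, $\|\kappa\bar f\|=\|\kappa f\|$, and
\begin{equation}\label{kappa}
\|(N+1)^kV'(f)(N+1)^{-k-d}\|\le C_k\|\kappa f\| .
\end{equation}
Finally we set $v=\sum_{p\ge2}|v_p|$.

\section{Spectral and scattering theory}\label{results}

Let $\cT(x,z)$ be the transfer matrix of the equation
$-(a\theta')'+c\theta=z\theta$. It maps $(\theta,a\theta')(0)$ to
$(\theta,a\theta')(x)$. We introduce one condition on the metric and one on the
interaction.
\begin{itemize}
\item[(T)] There is an open set $\cO\subset\,]0,+\infty[$ such that
$\tau:=\sigma_\ess(\omega)\setminus\cO$ is countable and
$\sup_{\lambda\in\Lambda,\,x\in\rr}\|\cT(x,\lambda^2)\|<\infty$ for each compact
$\Lambda\subset\cO$.
\item[(SR)] $v_p\in\cB$ for $2\le p\le d$.
\end{itemize}

\begin{remark}\label{auto}
Condition (T) holds for all coefficients (\ref{symb}), with
$\cO=\,]m_\infty,+\infty[$ and $\tau=\{m_\infty\}$. It also holds for their
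integrable perturbations and for periodic coefficients. See Prop.~\ref{suff}.
\end{remark}

For a closed set $S\subset[m,+\infty[$ let $\Sigma(S)$ be the set of sums
$\lambda_1+\dots+\lambda_k$ with $k\ge1$ and $\lambda_i\in S$. It is closed,
and it is countable if $S$ is. We denote by $\sigma_\pp(H)$ the set of
eigenvalues of $H$, and define the \emph{thresholds} of $H$ by
\[
\tau(H)=\sigma_\pp(H)+\Sigma(\tau).
\]
Under (\ref{symb}) this is $\sigma_\pp(H)+m_\infty\nn^*$.

\begin{theorem}[HVZ theorem]\label{hvz}
Assume (S). Then
\[
\sigma_\ess(H)=\sigma_\pp(H)+\Sigma(\sigma_\ess(\omega)).
\]
In particular $H$ has a ground state, and under (\ref{symb}) one has
$\sigma_\ess(H)=[\inf\sigma(H)+m_\infty,+\infty[$.
\end{theorem}

\begin{theorem}[Point spectrum and Mourre estimate]\label{mourre}
\
\begin{enumerate}
\item[i)] Assume (S), (T), (SR). Then $\tau(H)$ is closed and countable. A
compact set disjoint from $\tau(H)$ contains finitely many eigenvalues of $H$,
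counted with multiplicity.
\item[ii)] Assume (S), (\ref{symb}), and $\x v_p\in L^2$ for all $p$. Let
$A=\d\G(\sa)$, where $\sa=\frac12(\langle D\rangle^{-1}Dx+\mathrm{h.c.})$. Then
each $\lambda\notin\tau(H)$ has a compact neighborhood $I$ such that
\[
\one_I(H)[H,\i A]_0\one_I(H)\ge c_0\one_I(H)+K,
\]
with $c_0>0$ and $K$ of finite rank. One can take $K=0$ if
$\lambda\notin\sigma_\pp(H)$. Here $[H,\i A]_0$ is the Wick polynomial
(\ref{h1}).
\end{enumerate}
\end{theorem}

The next theorem is the main result. We denote by $\ch_{\rm c}$ the continuous
spectral subspace of $\omega$.

\begin{theorem}[Scattering theory]\label{main}
Assume (S), (T), (SR). Then the limits
\[
W^\pm(f)=\operatorname*{s-lim}_{t\to\pm\infty}\e^{\i tH}W(f_t)\e^{-\i tH},
\qquad f\in\ch_{\rm c},
\]
exist. There are unitary operators
$\Omega^\pm:\cH_\pp(H)\otimes\G(\ch_{\rm c})\to\cH$ such that
\begin{align*}
W^\pm(f)&=\Omega^\pm\,(\one\otimes W(f))\,\Omega^{\pm*},\\
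H&=\Omega^\pm\big(H_{|\cH_\pp(H)}\otimes\one
+\one\otimes\d\G(\omega_{|\ch_{\rm c}})\big)\Omega^{\pm*}.
\end{align*}
In particular $W^\pm$ are regular CCR representations of Fock type whose vacua
are the bound states of $H$.
\end{theorem}

\begin{corollary}\label{cor}
Let $H$ be any Hamiltonian of \cite[Thm.~3.1]{GP1}, that is, assume
(\ref{symb}) and (\ref{gp}). The conclusions of Thm.~\ref{main} hold in each of
the following cases:
\begin{enumerate}
\item[i)] $\x^sga_p\in L^2$ for some $s>1/2$ and all $p\ge2$;
\item[ii)] the $a_p$ are bounded and $g$ is monotone near $+\infty$ and near
$-\infty$.
\end{enumerate}
\end{corollary}

Indeed (T) holds by Remark \ref{auto}. In case i), (SR) follows from the
Cauchy--Schwarz inequality. In case ii), $G(r)=g(r)+g(-r)$ is integrable and
eventually nonincreasing. So for large $j$ the terms of $\|g\|_\cB$ are at most
$2^jG(2^{j-1})$, which is summable.

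\begin{theorem}[Optimality of (SR)]\label{sharp}
Assume (S), (SR), and (T) with $\cO\neq\emptyset$. Let
\[
u=\sum_j\beta_j2^{-j}\one_{A_j},\qquad 0\le\beta_j\le1,\qquad
\sum_j\beta_j=\infty .
\]
If $v_2$ is replaced by $v_2+u$, then (S) still holds, but the limit $W^+(f)$
fails to exist for some $f\in\ch_{\rm c}$.
\end{theorem}

For $\beta_j=(j+1)^{-1}$ one has $\x^{1/2}u\in L^2$. More generally, let
$\gamma_j\ge0$ with $\sum2^{j/2}\gamma_j=\infty$. The choice
$\beta_j=\min(1,2^{j/2-1}\gamma_j)$ is allowed and gives
$\|u\|_{L^2(A_j)}\le\gamma_j$. So, under (S), condition (SR) cannot be replaced
by any weaker bound on the dyadic $L^2$ norms of the couplings.

\begin{remark}\label{open}
The functions $u$ in Thm.~\ref{sharp} are not integrable, whereas (\ref{gp})
implies $v_p\in L^1\cap L^2$. This space is larger than $\cB$: it contains for
example sparse sums of bumps with slowly decreasing summable heights. We do not
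know whether Thm.~\ref{main} holds for all $v_p\in L^1\cap L^2$.
\end{remark}

\section{Higher order estimates}\label{hoe}

\begin{theorem}\label{reg}
For all $E\in\rr$ and $k\in\nn$ one has $\cH_E\subset\cD$ and
\[
\|(N+1)^k(H_0+1)\psi\|\le C_{E,k}\|\psi\|,\qquad\psi\in\cH_E .
\]
\end{theorem}

\begin{proof}
We first recall why $\e^{-tH}$ maps $L^2(Q)$ into $L^q(Q)$ for $t=2q/m$,
$2\leq q<\infty$ (see \cite{SHK}). Let $s=t/n\le1/m$ and $2\le p\le q$. By
Nelson's theorem $\e^{-sH_0}$ is a contraction from $L^p$ to $L^{p(1+ms)}$. Put
$r=4q/(ms)$. By H\"older's inequality, $\e^{-sV^{[l]}}\e^{-sH_0}$ maps $L^p$ to
$L^{\tilde p}$ with norm at most $\|\e^{-sV^{[l]}}\|_{L^r}$, where
\[
\frac1{\tilde p}=\frac1{p(1+ms)}+\frac1r\le\frac1p-\frac1r .
\]
Since $n/r=1/2$, the $n$-th power of this operator maps $L^2$ to $L^q$, with
norm at most $(1+\|\e^{-4qV/m}\|_{L^1})^{1/2}$. Let $n\to\infty$ and then
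$l\to\infty$. Trotter's formula and Fatou's lemma give the same bound for
$\e^{-tH}$.

We now prove by induction on $k$ that
\begin{equation}\label{boot}
\|\psi\|_{k,q}\le C_{E,k,q}\|\psi\|,\qquad\psi\in\cH_E,\quad 2\le q<\infty .
\end{equation}
The case $k=0$ follows by writing $\psi=\e^{-tH}\e^{tH}\psi$. It shows that
$\psi\in\cD(V)$. For $\xi\in\cD$, which is a core for $H_0$, we have
$(H_0\xi|\psi)=(\xi|H\psi-V\psi)$. Hence $\psi\in\cD(H_0)$ and
\begin{equation}\label{elliptic}
(H_0+m)\psi=(H+m)\psi-V\psi .
\end{equation}
In the formula
\[
(H_0+m)^{-1}=\int_0^\infty\e^{-sm(N+1)}\,\G(\e^{-s(\omega-m)})\,\d s
\]
the last factor commutes with $N$ and is a contraction on $L^q$. So
(\ref{analytic}) gives $\|(H_0+m)^{-1}F\|_{k+1,q}\le C\|F\|_{k,q}$. All the
norms $\|V\|_{k,q}$ are finite. From (\ref{elliptic}) and (\ref{meyer}) we get
\[
\|\psi\|_{k+1,q}\le C\big(\|(H+m)\psi\|_{k,q}+\|\psi\|_{k,2q}\big).
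\]
As $H+m$ is a bounded operator on $\cH_E$, this completes the induction. The
theorem follows from (\ref{boot}) for $q=2$, (\ref{elliptic}) and (\ref{ntau}).
\end{proof}

From now on Thm.~\ref{reg} is used without further mention to bound Wick
polynomials on $\cH_E$ and to apply (\ref{comm}).

\section{Properties of the interaction}\label{inter}

In this section we fix $E\in\rr$ and set
\begin{equation}\label{window}
\Delta=[E,E+m/2],\qquad\Pi^-=\one_{]-\infty,E[}(H),\qquad\Pi^+=\one-\Pi^- .
\end{equation}
Constants may depend on $E$.

\begin{proposition}\label{source}
Let $q\ge1$ and $\psi\in\cH_\Delta$. The map $u\mapsto\Pi^-I_q(T_qu)\psi$ from
$L^2(\rr)$ to $\cH$ has Hilbert--Schmidt norm at most $C_q\|\psi\|$.
Consequently there is a bounded operator $J:\cH_\Delta\to L^2(\rr;\cH)$ such
that
\begin{equation}\label{J}
\Pi^-V'(f)\psi=\int v(y)\,\overline{\omega^{-1/2}f}(y)\,(J\psi)(y)\,\d y,
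\qquad f\in\cD(\omega).
\end{equation}
\end{proposition}

\begin{proof}
For $\epsilon>0$ define real vectors $e_y^\epsilon\in\cD(\omega)$ by
$(e^\epsilon_y|f)=(\omega^{-1/2}\e^{-\epsilon\omega}f)(y)$. Let
$\delta=1/(2q)$. The Sobolev embedding of $H^{1/2+\delta}(\rr)$ gives
\begin{equation}\label{ey}
\|\omega^{-\delta}e_y^\epsilon\|\le C,\qquad
\|e_y^\epsilon\|\le C\epsilon^{-\delta},
\end{equation}
uniformly in $y$ and $\epsilon$. Moreover
\begin{equation}\label{key}
\int\|\kappa e_y^\epsilon\|^2\d y
=\|\omega^{-1/2}\e^{-\epsilon\omega}\kappa\|_{\HS}^2\le C\e^{-2m\epsilon}.
\end{equation}
For $u\in L^1\cap L^2$ we have
$\int u(y)(e_y^\epsilon)^{\otimes q}\d y=(\e^{-\epsilon\omega})^{\otimes q}T_qu$,
which tends to $T_qu$ as $\epsilon\to0$. The Hilbert--Schmidt norm is lower
semicontinuous under strong limits. So it suffices to show that, uniformly in
$\epsilon$,
\begin{equation}\label{rs}
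\int\|\Pi^-a^*(e_y^\epsilon)^ra(e_y^\epsilon)^l\psi\|^2\d y\le C\|\psi\|^2,
\qquad r+l=q .
\end{equation}

\emph{Case $l\ge1$.} If $1\le n\le q$ and $\lambda_i\ge m$, then
$\prod_1^n\lambda_i^{2\delta}\le C\sum_1^n\lambda_i$. Hence (\ref{grad}) gives
\begin{equation}\label{smooth}
\|(\omega^\delta)^{\otimes n}\nabla^n\xi\|\le C\|\xi\|,\qquad
\xi\in\cH_{E+m/2}.
\end{equation}
Together with (\ref{ey}) this shows that $a(e_y^\epsilon)^r\Pi^-$, and hence
$\Pi^-a^*(e_y^\epsilon)^r$, is uniformly bounded. Let
\[
\Xi=\big(\omega^{-1/2}\e^{-\epsilon\omega}\otimes
(\omega^\delta)^{\otimes(l-1)}\big)\nabla^l\psi,
\]
considered as a vector-valued $L^2$ function of its first variable. By
(\ref{ey}) we have $\|a(e_y^\epsilon)^l\psi\|\le C\|\Xi(y)\|$, and by
(\ref{smooth}) we have $\|\Xi\|\le C\|\psi\|$. This proves (\ref{rs}).

\emph{Case $l=0$.} Creation operators can lower the energy only through the
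interaction. To use this, set for $s\ge0$
\[
X_y(s)=\e^{s(H-E)}\Pi^-a^*(e_y^{\epsilon+s})^q\,\e^{-s(H-E)}\psi .
\]
Both exponentials act as contractions here, so $X_y(s)\to0$ as $s\to\infty$ by
(\ref{ey}). In the derivative, the commutator with $H_0$ cancels the derivative
of $e_y^{\epsilon+s}=\e^{-s\omega}e_y^\epsilon$. Thus
\[
X_y'(s)=\e^{s(H-E)}\Pi^-[V,a^*(e_y^{\epsilon+s})^q]\,\e^{-s(H-E)}\psi .
\]
For real $e$ one has $[V,a^*(e)^q]=\sum_ia^*(e)^iV'(e)a^*(e)^{q-1-i}$. By
(\ref{kappa}) and (\ref{ey}),
\[
\|X_y'(s)\|\le Cs^{-(q-1)\delta}\|\kappa e_y^{\epsilon+s}\|\,\|\psi\| .
\]
Minkowski's inequality and (\ref{key}) now give
\[
\Big(\int\|X_y(0)\|^2\d y\Big)^{1/2}
\le C\|\psi\|\int_0^\infty s^{-(q-1)\delta}\e^{-ms}\d s .
\]
The integral is finite, which proves (\ref{rs}).

Let $J_q\psi\in L^2(\rr;\cH)$ be the kernel of the Hilbert--Schmidt map just
obtained. The scalar term in (\ref{vprime}) does not contribute to (\ref{J}),
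because $\Pi^-\psi=0$. So (\ref{J}) holds with
$J=\sum_{p\ge2}p\,(v_p/v)J_{p-1}$, where $0/0=0$.
\end{proof}

\begin{lemma}\label{upper}
For $\psi\in\cH_\Delta$ and $f\in\cD(\omega)$ one has
\[
\|\Pi^+a(f)\psi\|\le C\|\psi\|\int_0^\infty\e^{mr/2}
\|\kappa\e^{-r\omega}f\|\,\d r .
\]
\end{lemma}

\begin{proof}
The vector $Y(r)=\e^{-r(H-E)}\Pi^+a(\e^{-r\omega}f)\e^{r(H-E)}\psi$ is
$O(\e^{-mr/2})$ as $r\to+\infty$. By (\ref{comm}),
\[
Y'(r)=\e^{-r(H-E)}\Pi^+V'(\e^{-r\omega}f)\e^{r(H-E)}\psi .
\]
Integrate over $r>0$ and use (\ref{kappa}).
\end{proof}

\section{Propagation estimates}\label{prop}

In this section we assume (T) and (SR).

\subsection{One-particle estimates}

The following proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{packets}
The spectrum of $\omega$ in $\cO$ is absolutely continuous,
$\cO\subset\sigma(\omega)$, and $\ch_{\rm c}=\one_\cO(\omega)\ch$. There is a
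dense subspace $\ch_0\subset\ch_{\rm c}$, invariant under $\e^{-\i t\omega}$
and consisting of vectors with compact spectral support, with the properties
below. For $f\in\ch_0$ we write $k(t,y)=(\omega^{-1/2}f_t)(y)$.
\begin{enumerate}
\item[i)] For $f\in\ch_0$ the operator $\int_\rr|f_s)(f_s|\,\d s$ is bounded.
For real $\chi\in\coinf(\cO)$ there are $f^1,f^2\in\ch_0$ with
$\chi(\omega)^2\le\sum_i\int_\rr|f^i_s)(f^i_s|\,\d s$.
\item[ii)] Let $f\in\ch_0$ and $l\in\nn$. The Fourier transform of
$t\mapsto(2^{-j}t)^lk(t,y)$ is supported in a fixed compact set, and is bounded
uniformly in $j\ge0$ and $y\in A_j$.
\item[iii)] If $\cO\ne\emptyset$, there are $f\in\ch_0$ and $c_0>0$ such that
$\int_0^\infty\!\int_{A_j}|k(t,y)|^2\d y\,\d t\ge c_02^j$ for all $j$.
\end{enumerate}
\end{proposition}

By ii) and Plancherel's formula,
\begin{equation}\label{kl2}
\int_\rr(1+2^{-2j}t^2)|k(t,y)|^2\d t\le C,\qquad y\in A_j .
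\end{equation}

\begin{lemma}\label{hankel}
Let $f\in\ch_0$.
\begin{enumerate}
\item[i)] $\int_\rr\|u\,k(t,\cdot)\|_{L^2}\,\d t\le C\|u\|_\cB$ for $u\in\cB$.
\item[ii)] There is a function $\varepsilon(R)$, tending to $0$ as
$R\to+\infty$, such that for all $F\in L^\infty(\rr^+;L^2(\rr;\cH))$
\[
\Big(\int_R^\infty\Big\|\int_0^\infty\!\!\int
v(y)\,\overline{k(\pm(s+r),y)}\,F(r,y)\,\d y\,\d r\Big\|^2\d s\Big)^{1/2}
\le\varepsilon(R)\sup_r\|F(r,\cdot)\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $t$ and (\ref{kl2}) give
\[
\int\|\one_{A_j}u\,k(t,\cdot)\|\,\d t\le C2^{j/2}\|u\|_{L^2(A_j)}.
\]
Summing over $j$ proves i). In particular the double integral in ii) converges
absolutely.

To prove ii), fix $y\in A_j$ and put $\alpha(s)=\frac13+2^{-j}s$. By
Prop.~\ref{packets} ii), the function
$K(t)=(1+2^{-j}t)^3\,\overline{k(\pm t,y)}$ has a uniformly bounded Fourier
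transform. So the kernel $K(s+r)$ defines a uniformly bounded operator on
$L^2(\rr^+;\cH)$. We have
\[
\alpha(s)\,\overline{k(\pm(s+r),y)}\,\alpha(r)
=\frac12\int_0^\infty\big(\beta\alpha(s)\e^{-\beta\alpha(s)}\big)K(s+r)
\big(\beta\alpha(r)\e^{-\beta\alpha(r)}\big)\,\e^{-\beta/3}\d\beta .
\]
The two factors in parentheses are at most $1$. Hence the kernel on the left
also defines a uniformly bounded operator. It follows that
\[
\Big\|\int_0^\infty\overline{k(\pm(s+r),y)}F(r,y)\,\d r\Big\|_{L^2(s>R)}
\le\frac C{\alpha(R)}
\Big(\int_0^\infty\frac{\|F(r,y)\|^2}{\alpha(r)^2}\,\d r\Big)^{1/2}.
\]
Multiply by $v(y)$, integrate over $A_j$, and apply the Cauchy--Schwarz
inequality in $y$. Since $\int_0^\infty\alpha^{-2}\d r=3\cdot2^j$, we obtain ii)
with
\[
\varepsilon(R)=C\sum_j\frac{2^{j/2}\|v\|_{L^2(A_j)}}{1+2^{-j}R}.
\]
This tends to $0$ by dominated convergence.
\end{proof}

\subsection{Asymptotic fields}

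\begin{proposition}\label{fields}
For $f\in\ch_{\rm c}$ and $\psi\in\bigcup_E\cH_E$ the limits
\[
a^{+\sharp}(f)\psi=\lim_{t\to+\infty}\e^{\i tH}a^\sharp(f_t)\psi_t
\]
exist. The operators $a^+(f)$ and $a^{+*}(f)$ preserve $\bigcup_E\cH_E$. On this
space they are formally adjoint to each other and satisfy the CCR. Moreover
\begin{equation}\label{cov}
\e^{\i tH}a^{+\sharp}(f)\e^{-\i tH}=a^{+\sharp}(\e^{\i t\omega}f),\qquad
a^+(f)\cH_E\subset\cH_{E-m},
\end{equation}
and $a^+(f)$ annihilates the eigenvectors of $H$.
\end{proposition}

\begin{proof}
On $\cH_E$ the operators $\e^{\i tH}a^\sharp(f_t)\e^{-\i tH}$ are bounded by
$C_E\|f\|$. So for the existence we may take $f\in\ch_0$. By (\ref{comm}),
\begin{equation}\label{cook}
\begin{aligned}
\frac{\d}{\d t}\e^{\i tH}a(f_t)\psi_t&=-\i\e^{\i tH}V'(f_t)\psi_t,\\
\frac{\d}{\d t}\e^{\i tH}a^*(f_t)\psi_t&=\i\e^{\i tH}V'(\overline{f_t})\psi_t .
\end{aligned}
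\end{equation}
The terms $p\ge2$ of (\ref{vprime}) contribute $O(\|v\,k(t,\cdot)\|)$, which is
integrable by Lemma \ref{hankel} i). The scalar term contributes a multiple of
$\psi$. Its improper integral converges, because
$\i(f_t|w_1)=\frac{\d}{\d t}(f_t|\omega^{-1}w_1)$ and $f_t\to0$ weakly. So the
limits exist.

The identity in (\ref{cov}) is immediate. Suppose that $f$ has spectral support
in $[m,L]$ and that $\psi\in\cH_E$. Analytic continuation of this identity gives,
for $s>0$,
\begin{align*}
\e^{sH}a^+(f)\psi&=a^+(\e^{-s\omega}f)\e^{sH}\psi=O(\e^{s(E-m)}),\\
\e^{sH}a^{+*}(f)\psi&=a^{+*}(\e^{s\omega}f)\e^{sH}\psi=O(\e^{s(E+L)}).
\end{align*}
Hence $a^+(f)\psi\in\cH_{E-m}$ and $a^{+*}(f)\psi\in\cH_{E+L}$. The first
inclusion extends to all $f\in\ch_{\rm c}$ by density. The invariance of
$\bigcup_E\cH_E$ under $a^{+*}(f)$, and the CCR as operator identities, are
meant for $f$ with compact spectral support, and will be used only for
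$f\in\ch_0$. Adjointness and the CCR hold at each $t$ as identities between
scalar products, and pass to the limit. The last statement follows from
(\ref{weak}).
\end{proof}

\subsection{Localization of asymptotic vacua}

For $f\in\ch_0$ we set
\[
n_R(f,\psi)=\int_{|s|>R}\|a(f_s)\psi\|^2\d s .
\]
This quantity counts the bosons in the wave packets $f_s$ that are far along
their trajectory, either outgoing ($s>R$) or incoming ($s<-R$).

\begin{proposition}\label{local}
Let $\Delta$ be as in (\ref{window}) and $f\in\ch_0$.
\begin{enumerate}
\item[i)] If $\psi\in\cH_\Delta$ is annihilated by all $a^+(f')$, $f'\in\ch_0$,
then $\sup_{t\ge0}n_R(f,\psi_t)\to0$ as $R\to\infty$.
\item[ii)] $n_R(f,\psi)\to0$ as $R\to\infty$, uniformly over the normalized
eigenvectors $\psi\in\cH_\Delta$ of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\in\cH_\Delta$ with $\|\psi\|=1$. By Lemma \ref{upper},
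\[
\|\Pi^+a(f_s)\psi\|\le G(s):=
C\int_0^\infty\e^{mr/2}\|\kappa\e^{-r\omega}f_s\|\,\d r .
\]
Prop.~\ref{packets} i) gives
$\int\|\kappa\e^{-r\omega}f_s\|^2\d s\le C\|\kappa\e^{-r\omega}\|_{\HS}^2
\le C\e^{-2mr}$. So $G\in L^2(\rr)$. As $G$ does not depend on $\psi$, it only
remains to treat $\Pi^-a(f_s)\psi$.

By (\ref{cook}) and (\ref{J}),
\[
\e^{\i tH}\Pi^-a(f_{s+t})\psi_t-\Pi^-a(f_s)\psi
=-\i\int_0^t\!\!\int v(y)\,\overline{k(s+r,y)}\,
\e^{\i rH}(J\psi_r)(y)\,\d y\,\d r .
\]
Lemma \ref{hankel} ii) therefore gives, for every unit vector
$\psi\in\cH_\Delta$,
\begin{equation}\label{star}
\big\|\e^{\i tH}\Pi^-a(f_{s+t})\psi_t-\Pi^-a(f_s)\psi\big\|_{L^2(\pm s>R)}
\le C\varepsilon(R),\qquad\pm t\ge0 .
\end{equation}

Let $\psi$ be as in i). Letting $t\to+\infty$ in (\ref{star}) and using Fatou's
lemma, we get
\begin{equation}\label{out}
\|\Pi^-a(f_s)\psi\|_{L^2(s>R)}\le C\varepsilon(R).
\end{equation}
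By (\ref{cov}) each $\psi_t$ satisfies the hypothesis of i), so (\ref{out})
holds for $\psi_t$ as well. For the incoming part let $t\ge0$, and apply
(\ref{star}) to the vector $\psi_t$ and the time $-t$. This gives
\[
\|\Pi^-a(f_s)\psi_t\|_{L^2(s<-R)}
\le C\varepsilon(R)+\|a(f_s)\psi\|_{L^2(s<-R)} .
\]
The last term tends to $0$, since
$\int\|a(f_s)\psi\|^2\d s\le C(\psi|N\psi)$. This proves i).

If $\psi$ is an eigenvector, the first term in (\ref{star}) tends to $0$ for
each $s$ as $t\to\pm\infty$, by (\ref{weak}). So (\ref{out}) holds on both
half-lines $\pm s>R$, which proves ii).
\end{proof}

\section{Invariant states}\label{inv}

Only (S) is assumed in this section. We fix a free ultrafilter on $\nn$ and
write $\operatorname{Lim}$ for the limit along it.

By an \emph{invariant state} we mean a positive normalized linear functional
$\st$ on $B(\cH)$, not necessarily normal, such that
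$\st(\e^{\i tH}X\e^{-\i tH})=\st(X)$ for all $X,t$, and
$\st(\one_{]-\infty,E]}(H))=1$ for some $E$. If $X$ is a quadratic form bounded
on $\cH_E$, then $\st(X)$ is the value of $\st$ on its compression to $\cH_E$.
The \emph{energy distribution} of $\st$ is the probability measure $\mu_\st$
given by $\int F\,\d\mu_\st=\st(F(H))$ for $F\in\coinf(\rr)$.

The formula $\gamma(q)=\st(\d\G(q))$ defines a positive functional on $B(\ch)$.
On compact operators it equals $\Tr(\gamma_0\,\cdot)$ for a trace class operator
$\gamma_0\ge0$. We set
\[
\gamma_\infty(q)=\gamma(q)-\Tr(\gamma_0q).
\]
This functional describes the bosons at infinity. It vanishes on compact
operators. It satisfies $0\le\gamma_\infty\le\gamma$, because
$\gamma(q)\ge\gamma(q^{1/2}\pi q^{1/2})$ for $q\ge0$ and all finite rank
projections $\pi$.

\begin{proposition}\label{state}
Let $\st$ be an invariant state and $S\subset[m,+\infty[$ a closed set. Assume
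that
\begin{equation}\label{hyp}
\gamma_\infty(\chi(\omega)^2)=0\quad\text{for all real }
\chi\in\coinf(\rr\setminus S).
\end{equation}
Then $\mu_\st$ is concentrated on $\sigma_\pp(H)+(\Sigma(S)\cup\{0\})$. If
moreover $\st$ vanishes on compact operators, then $\mu_\st$ is concentrated on
$\sigma_\pp(H)+\Sigma(S)$.
\end{proposition}

\begin{proof}
\emph{Step 1: partition of the Fock space.} By the Weyl--von Neumann theorem
\cite[Thm.~X.2.1]{Ka}, $\omega$ is the sum of a compact selfadjoint operator $K$
and a selfadjoint operator with an orthonormal basis of eigenvectors. Let
$\pi_n$ be the projection on the first $n$ of these, and
$\pi_n^\perp=\one-\pi_n$. Then $\pi_n\uparrow\one$ and
$\|[\omega,\pi_n]\|=\|[K,\pi_n]\|\to0$. Set $j_nf=\pi_nf\oplus\pi_n^\perp f$ and
\[
\Gc_n=\G(j_n):\cH\to\G(\ch\oplus\ch)=\cH\otimes\cH,\qquad
H^\ext=H\otimes\one+\one\otimes H_0 .
\]
The map $\Gc_n$ is isometric and preserves the total number of particles. Also
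\begin{equation}\label{dg}
\Gc_n^*(\d\G(q)\otimes\one)\Gc_n=\d\G(\pi_nq\pi_n),\qquad
\Gc_n^*(\one\otimes\d\G(q))\Gc_n=\d\G(\pi_n^\perp q\pi_n^\perp).
\end{equation}
For $\psi\in\cD$ we have
\[
\|(H_0\otimes\one+\one\otimes H_0)\Gc_n\psi-\Gc_nH_0\psi\|
\le\sqrt2\,\|[\omega,\pi_n]\|\,\|N\psi\| .
\]
Let $V_n$ be the Wick polynomial obtained from $V$ by replacing each
$a^\sharp(f)$ by $a^\sharp(\pi_nf)$. Then $(V_n\otimes\one)\Gc_n=\Gc_nV_n$. The
kernels of $V_n$ converge in $L^2$ to those of $V$, so
$\|(V-V_n)(N+1)^{-d}\|\to0$. It follows that $H^\ext\Gc_n-\Gc_nH\to0$ in norm
on $\cH_E$. By Duhamel's formula, for each $t$,
\begin{equation}\label{intertw}
\e^{-\i tH^\ext}\Gc_n-\Gc_n\e^{-\i tH}\to0\quad\text{in norm on }\cH_E .
\end{equation}
Define a state on $B(\cH\otimes\cH)$ by
\[
\sE(X)=\operatorname*{Lim}_n\st(\Gc_n^*X\Gc_n).
\]
By (\ref{intertw}), $\sE$ is invariant under the dynamics of $H^\ext$, and
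\begin{equation}\label{energy}
\sE(F(H^\ext))=\int F\,\d\mu_\st,\qquad F\in\coinf(\rr).
\end{equation}

\emph{Step 2: the first factor is a mixture of bound states.} The finite rank
projections $Q_l=\G(\pi_l)\one_{[0,l]}(N)$ satisfy
$\one-Q_l\le\d\G(\pi_l^\perp)+N/l$. By (\ref{dg}),
\[
\sE((\one-Q_l)\otimes\one)\le\lim_n\gamma(\pi_n-\pi_l)+\frac{\gamma(\one)}l
=\Tr(\gamma_0\pi_l^\perp)+\frac{\gamma(\one)}l,
\]
which tends to $0$ as $l\to\infty$. So the state $X\mapsto\sE(X\otimes\one)$ is
the norm limit of the normal functionals $X\mapsto\sE(Q_lXQ_l\otimes\one)$, and
is given by a density matrix. By invariance this density matrix commutes with
$\e^{\i tH}$. Its eigenspaces for nonzero eigenvalues have finite dimension, so
they are spanned by eigenvectors of $H$. Hence
\begin{equation}\label{mixture}
\sE(X\otimes\one)=\sum_ip_i(\xi_i|X\xi_i),\qquad H\xi_i=E_i\xi_i,
\end{equation}
with $\xi_i$ orthonormal, $p_i>0$ and $\sum p_i=1$.

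\emph{Step 3: the energy of the second factor.} Let $F\in\coinf(\rr)$ have
support disjoint from $\Sigma(S)\cup\{0\}$. Suppose that
$\lambda_1+\dots+\lambda_k\in\supp F$ with $\lambda_i\ge m$. Then $k$ and the
$\lambda_i$ are bounded, and at least one $\lambda_i$ stays a fixed distance
away from $S$. So $|F(H_0)|\le\d\G(\chi(\omega)^2)$ for some real
$\chi\in\coinf(\rr\setminus S)$. By (\ref{dg}) and (\ref{hyp}),
\begin{equation}\label{far}
\sE(\one\otimes|F(H_0)|)\le\lim_n\gamma(\pi_n^\perp\chi(\omega)^2\pi_n^\perp)
=\gamma_\infty(\chi(\omega)^2)=0 .
\end{equation}

\emph{Step 4: conclusion.} Define positive measures $\mu_i$ by
\[
\int F\,\d\mu_i=\sE\big(|\xi_i)(\xi_i|\otimes F(E_i+H_0)\big)
=\sE\big((|\xi_i)(\xi_i|\otimes\one)F(H^\ext)\big).
\]
From (\ref{energy}), (\ref{mixture}) and the Cauchy--Schwarz inequality for
$\sE$ we get $\mu_\st=\sum_i\mu_i$. By (\ref{far}), $\mu_i$ is supported in
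$E_i+(\Sigma(S)\cup\{0\})$. This proves the first claim.

Since $H_0\ge m$ on $\Omega^\perp$, we have $\mu_i(\{E_i\})=\sE(X_i)$ for the
rank one operator $X_i=|\xi_i)(\xi_i|\otimes|\Omega)(\Omega|$. If $\st$ vanishes
on compact operators, then $\st(\Gc_n^*X_i\Gc_n)=0$ for all $n$. This proves the
second claim.
\end{proof}

We will use two kinds of invariant states.
\begin{enumerate}
\item[(a)] Let $\psi\in\cH_E$ be a unit vector, and
$\st(X)=\operatorname{Lim}_kk^{-1}\int_0^k(\psi_t|X\psi_t)\,\d t$. Then
$\mu_\st$ is the spectral measure of $\psi$.
\item[(b)] Let $\psi^k\in\cH_E$ be unit vectors with $\psi^k\to0$ weakly and
$\|(H-\lambda)\psi^k\|\to0$, and let
$\st(X)=\operatorname{Lim}_k(\psi^k|X\psi^k)$. Then $\mu_\st=\delta_\lambda$, and
$\st$ vanishes on compact operators.
\end{enumerate}

\begin{lemma}\label{check}
Assume (T) and (SR), and let $\Delta$ be as in (\ref{window}). Let $\st$ be of
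type (a) with $\psi$ as in Prop.~\ref{local} i), or of type (b) with all
$\psi^k$ eigenvectors of $H$ in $\cH_\Delta$. Then (\ref{hyp}) holds with
$S=\tau$.
\end{lemma}

\begin{proof}
We have $\rr\setminus\tau=\cO\cup(\rr\setminus\sigma_\ess(\omega))$, and
$\chi(\omega)$ is compact if $\chi\in\coinf(\rr\setminus\sigma_\ess(\omega))$.
By a partition of unity we may therefore assume $\chi\in\coinf(\cO)$. Take
$f^1,f^2$ from Prop.~\ref{packets} i). The operators
$\int_{|s|\le R}|f^i_s)(f^i_s|\,\d s$ are compact, so for every $R$
\[
\gamma_\infty(\chi(\omega)^2)\le\sum_i\gamma(q_R^i),\qquad
q^i_R=\int_{|s|>R}|f^i_s)(f^i_s|\,\d s .
\]
Since $(\xi|\d\G(q_R^i)\xi)=n_R(f^i,\xi)$, the right side tends to $0$ as
$R\to\infty$ by Prop.~\ref{local}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Thm.~\ref{hvz}}

If $\lambda\in\sigma_\ess(H)$, there is a state of type (b) with
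$\mu_\st=\delta_\lambda$. Condition (\ref{hyp}) holds for
$S=\sigma_\ess(\omega)$, because $\chi(\omega)$ is then compact. So
$\lambda\in\sigma_\pp(H)+\Sigma(\sigma_\ess(\omega))$ by Prop.~\ref{state}.

For the converse it suffices to show that
$\sigma(H)+\sigma_\ess(\omega)\subset\sigma_\ess(H)$. Let $E\in\sigma(H)$,
$0<\epsilon\le1$, and let $\psi\in\cH_{[E-\epsilon,E+\epsilon]}$ be a unit
vector. Let $f^k$ be a normalized, weakly null Weyl sequence for $\omega$ at
$\lambda\in\sigma_\ess(\omega)$. The vectors $a^*(f^k)\psi$ tend weakly to $0$
and have norm at least $1$. Since $\kappa f^k\to0$, (\ref{comm}) and
(\ref{kappa}) give
\[
\limsup_k\|(H-E-\lambda)a^*(f^k)\psi\|\le C\epsilon .
\]
Thus $\operatorname{dist}(E+\lambda,\sigma_\ess(H))\le C\epsilon$ for all
$\epsilon$, which proves the formula. It implies
$\inf\sigma_\ess(H)\ge\inf\sigma(H)+m$, so $H$ has a ground state. Under
(\ref{symb}) we have $\sigma_\ess(\omega)=[m_\infty,+\infty[$, and the last
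statement follows. \qed

\subsection{Proof of Thm.~\ref{mourre}}

i) Let $\psi^k$ be orthonormal eigenvectors whose eigenvalues converge to
$\lambda$. Lemma \ref{check} and Prop.~\ref{state}, applied to the associated
state of type (b), give $\lambda\in\tau(H)$. This proves the finiteness
statement. It also shows that
$\overline{\sigma_\pp(H)}\subset\sigma_\pp(H)\cup\tau(H)$. As $\Sigma(\tau)$ is
stable under addition, we get $\tau(H)=\overline{\sigma_\pp(H)}+\Sigma(\tau)$.
This is a sum of two closed sets bounded below, so it is closed. It is countable
by definition.

\medskip
ii) Conditions (T) and (SR) hold, with $\tau=\{m_\infty\}$. We use the following
one-particle facts from \cite[Sect.~4 and Lemma 6.2]{GP1}. Their proofs do not
involve (BM1)--(BM3).
\begin{itemize}
\item The real unitary operators $\e^{\i s\sa}$ preserve $\cD(\omega)$, and
$b=[\omega,\i\sa]_0$ is bounded.
\item $\chi(\omega)(b-\beta(\omega))\chi(\omega)$ is compact for
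$\chi\in\coinf(\rr)$. Here $\beta=0$ on $]-\infty,m_\infty]$, and
$\beta(\lambda)=\lambda^{-1}\langle k\rangle^{-1}k^2$ for
$\lambda=(k^2+m_\infty^2)^{1/2}$.
\item If $\x v_p\in L^2$, then $\langle x_i\rangle w_p\in L^2$ for each $i$, so
that $w_p\in\cD(A)$.
\end{itemize}
Consequently $\e^{\i sA}$ preserves $\cD$. On $\cD$ the derivative of
$\e^{-\i sA}H\e^{\i sA}$ at $s=0$ exists and equals
\begin{equation}\label{h1}
H^{(1)}=[H,\i A]_0=\d\G(b)+V^{(1)},\qquad V^{(1)}=\sum_pI_p(-\i Aw_p).
\end{equation}
If $\xi$ is an eigenvector of $H$, then $\xi\in\cD$ and
$(\e^{-\i sA}\xi|(\e^{-\i sA}H\e^{\i sA}-H)\xi)=0$. Dividing by $s$ and letting
$s\to0$ gives the virial identity $(\xi|H^{(1)}\xi)=0$.

Let $\lambda\notin\tau(H)$. By i), $\one_{\{\lambda\}}(H)$ has finite rank. So
it suffices to bound $H^{(1)}$ below by a positive constant on the spectral
subspace $\{0<|H-\lambda|\le\epsilon\}$, for some $\epsilon>0$. If this is
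impossible, there is a state $\st$ of type (b) with $\mu_\st=\delta_\lambda$ and
$\st(H^{(1)})\le0$.

Steps 1 and 2 of the proof of Prop.~\ref{state} do not use (\ref{hyp}), so they
apply to $\st$. As in Step 1, $\Gc_n^*(V^{(1)}\otimes\one)\Gc_n\to V^{(1)}$ in
norm on $\cH_E$. Also $\gamma(b-\pi_nb\pi_n)\to\gamma_\infty(b)$. Hence
\[
\st(H^{(1)})=\operatorname*{Lim}_n\st\big(\Gc_n^*(H^{(1)}\otimes\one)\Gc_n\big)
+\gamma_\infty(b).
\]
Compressing $H^{(1)}$ to $\{N\le M\}$ changes it by a form bounded by
$CM^{-1}(N+1)^{2d}$. Moreover
$\sum_ip_i(\xi_i|(N+1)^{2d}\xi_i)\le\st((N+1)^{2d})<\infty$. So (\ref{mixture})
extends to $X=H^{(1)}$, and the first term equals
$\sum_ip_i(\xi_i|H^{(1)}\xi_i)=0$.

Next, $\gamma_\infty(\one_{[M,+\infty[}(\omega))\le\st(H_0)/M$. With the
compactness property above, this gives
$\gamma_\infty(b)=\gamma_\infty(\beta(\omega))$. Thus
$\gamma_\infty(\beta(\omega))\le0$. The function $\beta$ is continuous and
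positive on $]m_\infty,+\infty[$, and $\omega$ has discrete spectrum below
$m_\infty$. So (\ref{hyp}) holds with $S=\{m_\infty\}$. Prop.~\ref{state} now
gives $\lambda\in\tau(H)$, a contradiction. \qed

\subsection{Proof of Thm.~\ref{main}}

We treat the sign $+$. The other case follows by complex conjugation, which
commutes with $H$ and $\omega$.

Let $\mathcal E$ be the span of the vectors
$\xi\otimes a^*(f^1)\cdots a^*(f^n)\Omega$, where $\xi$ is an eigenvector of $H$
and $f^i\in\ch_0$. Set
\[
\Omega^+\big(\xi\otimes a^*(f^1)\cdots a^*(f^n)\Omega\big)
=a^{+*}(f^1)\cdots a^{+*}(f^n)\xi .
\]
By Prop.~\ref{fields} this map preserves scalar products. It therefore extends
to an isometry on $\cH_\pp(H)\otimes\G(\ch_{\rm c})$. On $\mathcal E$, for
$f\in\ch_0$,
\begin{equation}\label{wave}
\e^{\i tH}\Omega^+=\Omega^+(\e^{\i tH}\otimes\e^{\i tH_0}),\qquad
a^{+\sharp}(f)\Omega^+=\Omega^+(\one\otimes a^\sharp(f)).
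\end{equation}

Suppose that $\mathcal R=(\Ran\Omega^+)^\perp\ne\{0\}$. By (\ref{wave}),
$\mathcal R$ reduces $H$. Let $E$ be the bottom of the spectrum of $H$ on
$\mathcal R$, let $\Delta=[E,E+m/2]$, and take a unit vector
$\psi\in\mathcal R\cap\cH_\Delta$. For $f\in\ch_0$ the vector $a^+(f)\psi$
belongs to $\mathcal R$ by (\ref{wave}), and to $\cH_{E-m/2}$ by (\ref{cov}).
Hence it is zero.

Now apply Lemma \ref{check} and Prop.~\ref{state} to the state of type (a) built
from $\psi$. They show that the spectral measure of $\psi$ is concentrated on
the countable set $\sigma_\pp(H)\cup\tau(H)$. So
$\psi\in\cH_\pp(H)\subset\Ran\Omega^+$, a contradiction. Thus $\Omega^+$ is
unitary, and (\ref{wave}) gives the formula for $H$.

Finally let $f\in\ch_{\rm c}$. By (\ref{wave}) and the density of $\ch_0$, the
selfadjoint operators $\e^{\i tH}\phi(f_t)\e^{-\i tH}$ converge on
$\Omega^+\mathcal E$ to $\Omega^+(\one\otimes\phi(f))\Omega^{+*}$. The space
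$\mathcal E$ is dense in $\cD(\one\otimes N^{1/2})$ for the graph norm, so it is
a core for $\one\otimes\phi(f)$. Convergence on a core of the limit implies
strong resolvent convergence, hence strong convergence of the unitary groups
\cite[Sect.~VIII.7]{RS}. This proves the statements about $W^+(f)$. \qed

\subsection{Proof of Thm.~\ref{sharp}}

The obstruction is a divergent phase, as in Coulomb scattering \cite{Do}.

We have $u\in L^2$, and $T_2u$ is the kernel of the positive Hilbert--Schmidt
operator $\omega^{-1/2}u\,\omega^{-1/2}$. So
$I_2(T_2u)=\sum_i\nu_i(X_i^2-1)$, with independent standard Gaussian variables
$X_i$, $\nu_i\ge0$ and $\sum\nu_i^2<\infty$. Therefore
\[
\|\e^{-tI_2(T_2u)}\|_{L^1}\le\prod_i\e^{t\nu_i}(1+2t\nu_i)^{-1/2}
\le\e^{t^2\sum\nu_i^2}.
\]
By the Cauchy--Schwarz inequality, $V+I_2(T_2u)$ satisfies (S). Let $\tilde H$
be the corresponding Hamiltonian. By Thm.~\ref{hvz} it has a normalized ground
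state $\psi$, with energy $E$.

Take $f$ as in Prop.~\ref{packets} iii), and suppose that $W^+(sf)$ exists for
$\tilde H$ for all real $s$. Uniformly in $t$,
\[
(\i s)^{-1}(W(sf_t)-\one)\psi=\phi(f_t)\psi+O(s).
\]
Also $a(f_t)\psi\to0$ by (\ref{weak}). So
$\Psi(t)=\e^{\i t(\tilde H-E)}a^*(f_t)\psi$ has a limit $\Psi_\infty$ as
$t\to+\infty$.

Let $G(t)=\omega^{-1/2}\big(u\,k(t,\cdot)\big)$. By (\ref{cook}),
\[
\Psi'(t)=\i\e^{\i t(\tilde H-E)}\big(V'(\overline{f_t})+2I_1(G(t))\big)\psi .
\]
The term containing $V'$ has a bounded primitive, as in the proof of
Prop.~\ref{fields}. Hence
\begin{equation}\label{bounded}
\sup_{T>0}\Big|\int_0^T
\big(\Psi_\infty\big|\e^{\i t(\tilde H-E)}I_1(G(t))\psi\big)\,\d t\Big|<\infty .
\end{equation}
Replace $\Psi_\infty$ by $\Psi(t)+o(1)$ and commute $a(f_t)$ to the right. The
integrand becomes
\[
(f_t|G(t))+o(1)\|G(t)\|=\int u(y)|k(t,y)|^2\d y+o(1)\|G(t)\| .
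\]

Let $T=2^n$ and $S_n=\sum_{j\le n}\beta_j$. We use Lemma \ref{hankel} i) on
$A_j$ for $j\le n$, and (\ref{kl2}) with the Cauchy--Schwarz inequality on
$[0,T]$ for $j>n$. This gives
\[
\int_0^T\|G(t)\|\,\d t\le CS_n+C\sum_{j>n}\beta_j2^{(n-j)/2}\le C(S_n+1).
\]
On the other hand, (\ref{kl2}) gives
$\int_T^\infty\!\int_{A_j}|k|^2\le C2^j4^{j-n}$. By Prop.~\ref{packets} iii)
there is thus a fixed $n_0$ such that $\int_0^T\!\int_{A_j}|k|^2\ge c_02^{j-1}$
for $j\le n-n_0$. So
\[
\int_0^T\!\!\int u(y)|k(t,y)|^2\d y\,\d t\ge\frac{c_0}2(S_n-n_0).
\]
Since $S_n\to\infty$, the integral in (\ref{bounded}) has real part at least
$(c_0/2-o(1))S_n$. This contradicts (\ref{bounded}). \qed

\appendix
\section{Generalized eigenfunctions}\label{app}

\subsection{Sufficient conditions for (T)}

The argument for i) below is classical and goes back to Weidmann; see the
appendices of \cite{Si}.

\begin{proposition}\label{suff}
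Let $a,c$ be as in Sect.~\ref{model}.
\begin{enumerate}
\item[i)] Assume that $1/a=\alpha_1+\alpha_2$ and $c=c_1+c_2$, where
$\alpha_1',c_1',\alpha_2,c_2\in L^1(\rr)$, and $\alpha_1\to1$,
$c_1\to m_\infty^2>0$ at $\pm\infty$. Then (T) holds with
$\cO=\,]m_\infty,+\infty[$ and $\tau=\{m_\infty\}$. This includes (\ref{symb}),
with $\alpha_2=c_2=0$.
\item[ii)] If $a,c$ are periodic with a common period, then (T) holds.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $\lambda$ lie in a compact subset of $\cO$, and let $\theta$ be a real
solution for $z=\lambda^2$. Set
$\mathcal I=\alpha_1(a\theta')^2+(\lambda^2-c_1)\theta^2$. For large $|x|$ this
is comparable to $\theta^2+(a\theta')^2$, uniformly in $\lambda$. We have
\[
\mathcal I'=\alpha_1'(a\theta')^2-c_1'\theta^2
+2\big(\alpha_1c_2+(\lambda^2-c_1)\alpha_2\big)\,\theta\,a\theta' .
\]
The coefficients are integrable, so Gronwall's lemma bounds
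$\cT(x,\lambda^2)$.

Next, $h\ge(\inf a)D^2+c$, and $c-m_\infty^2$ is form compact relative to $D^2$.
By the min-max principle $\sigma_\ess(\omega)\subset[m_\infty,+\infty[$. So (T)
holds. Equality in this inclusion follows from Prop.~\ref{packets}.

ii) Let $L$ be the period and $\cO=\{\lambda>0:|\Tr\cT(L,\lambda^2)|<2\}$. By
Floquet theory $\sigma(\omega)\setminus\cO$ is discrete. On $\cO$ the matrix
$\cT(L,\lambda^2)$ has two distinct eigenvalues of modulus one, so its powers
are bounded, locally uniformly in $\lambda$.
\end{proof}

\subsection{Proof of Prop.~\ref{packets}}

Let $\theta_1(x,z)$, $\theta_2(x,z)$ be the solutions with data
$(\theta,a\theta')(0)=(1,0)$ and $(0,1)$. Put
$\Theta(x,\lambda)=(\theta_1,\theta_2)(x,\lambda^2)$. Below, $\lambda$ ranges
over a compact subset $\Lambda$ of $\cO$.

\medskip\noindent{\bf Bounds on solutions.}
Since $\det\cT=1$, we have $\|\cT^{-1}\|=\|\cT\|$. Variation of constants and
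Gronwall's lemma give
\begin{equation}\label{gron}
\|\cT(x,z)^{\pm1}\|\le C\e^{C|z-\lambda^2||x|},\qquad z\in\cc .
\end{equation}
Cauchy's estimates on discs of radius $\x^{-1}$ then yield
\begin{equation}\label{deriv}
|\partial_\lambda^l\Theta(x,\lambda)|\le C_l\x^l .
\end{equation}
Let $\theta$ be any solution, with $z$ in a bounded set, and let
$Y=(\theta,a\theta')$. For every interval $I$ of length one,
\begin{equation}\label{interior}
|Y(x)|^2\le C\int_I|\theta|^2,\qquad x\in I .
\end{equation}
Indeed, on a subinterval of length $\ell$ with endpoint $x$ we have
\[
\theta(y)=\theta(x)+(a\theta')(x)\int_x^ya^{-1}+O(\ell^2|Y(x)|).
\]
The sum of the first two terms has $L^2$ norm at least
$C^{-1}\ell^{3/2}|Y(x)|$. The remainder has norm $O(\ell^{5/2}|Y(x)|)$. Taking
$\ell$ small proves (\ref{interior}).

\medskip\noindent{\bf The spectral representation.}
We follow the method of Simon \cite{Si}. For $\Im z>0$ let
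$\theta_\pm=\theta_1\pm\zeta_\pm\theta_2\in L^2(\rr^\pm)$ be the Weyl solutions.
Then $\Im\zeta_\pm=\Im z\int_{\rr^\pm}|\theta_\pm|^2$. For
$z=\lambda^2+\i\epsilon$ with $0<\epsilon\le1$, (\ref{gron}) and
(\ref{interior}) give
\[
\Im\zeta_\pm\ge C^{-1}(1+|\zeta_\pm|^2)\,\epsilon
\int_0^\infty\e^{-2C\epsilon x}\d x\ge C'^{-1}(1+|\zeta_\pm|^2).
\]
So $\zeta_\pm$ stay in a compact subset of the open upper half-plane. The Weyl
matrix
\[
M=\frac{-1}{\zeta_++\zeta_-}
\begin{pmatrix}1&\frac12(\zeta_+-\zeta_-)\\
\frac12(\zeta_+-\zeta_-)&-\zeta_+\zeta_-\end{pmatrix}
\]
satisfies $\Im M_{11}>0$ and
$\det\Im M=\Im\zeta_+\Im\zeta_-\,|\zeta_++\zeta_-|^{-2}$. Hence
$C^{-1}\le\Im M\le C$.

We now use the Weyl--Titchmarsh expansion theorem \cite[Chap.~9]{Te}. It states
that $u\mapsto\int(\theta_1,\theta_2)(x,\cdot)u(x)\,\d x$ extends to a unitary
map diagonalizing $h$, from $\ch$ onto the $L^2$ space of the matrix measure
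$\lim_{\epsilon\downarrow0}\pi^{-1}\Im M(z+\i\epsilon)\,\d z$. By the above, on
$\{\lambda^2:\lambda\in\cO\}$ this measure has a density that is locally bounded
above and below. So $\cO\subset\sigma(\omega)$, and $\omega$ is absolutely
continuous there. As $\sigma(\omega)\setminus\cO$ is countable,
$\ch_{\rm c}=\one_\cO(\omega)\ch$. With
$Uu(\lambda)=\int\Theta(x,\lambda)u(x)\,\d x$ we get, for bounded $\chi$
supported in $\Lambda$,
\begin{equation}\label{iso}
C^{-1}\|\chi(\omega)u\|\le\|\chi\,Uu\|_{L^2(\d\lambda)}\le C\|\chi(\omega)u\| .
\end{equation}

\medskip\noindent{\bf Wave packets.}
Let $\ch_0$ be the space of functions
\[
f=\int\Theta(\cdot,\lambda)\cdot\eta(\lambda)\,\d\lambda,\qquad
\eta\in\coinf(\cO;\cc^2).
\]
Then $(f|u)=\int\bar\eta\cdot Uu\,\d\lambda$. By (\ref{iso}), $\ch_0$ is a dense
subspace of $\ch_{\rm c}$. Functions of $\omega$ act on $f$ by multiplying
$\eta$. Plancherel's formula gives
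\[
\int_\rr|(f_s|u)|^2\d s=2\pi\int|\bar\eta\cdot Uu|^2\d\lambda .
\]
Together with (\ref{iso}) this proves i). For its second part, take $\eta$ equal
to large multiples of $(\chi,0)$ and $(0,\chi)$.

Next,
\[
k(t,y)=\int\e^{-\i t\lambda}\lambda^{-1/2}\,
\Theta(y,\lambda)\cdot\eta(\lambda)\,\d\lambda,
\]
so ii) follows from (\ref{deriv}).

Finally take $\eta=(\chi,0)$ with $\chi\ne0$ real. Then
$k(-t,y)=\overline{k(t,y)}$, and
\[
\int_0^\infty|k(t,y)|^2\d t
=\pi\int\lambda^{-1}\chi(\lambda)^2\theta_1(y,\lambda^2)^2\,\d\lambda .
\]
By (\ref{gron}) and (\ref{interior}), the integral of
$\theta_1(\cdot,\lambda^2)^2$ over a unit interval is bounded below, uniformly
in the interval and in $\lambda\in\supp\chi$. Since $A_j$ contains $2^j$
disjoint unit intervals, this proves iii). \qed

\end{document}
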